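\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ku}{\overline{\kappa}}
\newcommand{\kl}{\underline{\kappa}}
\newcommand{\smax}{\overline{\sigma}}
\newcommand{\smin}{\underline{\sigma}}

\begin{document}

\title{On the failure of Nakao's theorem for a moving interface\\ and the critical regularity for strong solutions}
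\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how rough a deterministic curve $\gamma$ may be if the equation
\[
X_t=x+\int_0^t\sigma\big(X_s-\gamma(s)\big)\,dW_s,\qquad t\ge0,
\]
is to have a strong solution. Here $\sigma$ takes two different positive values, one on each half-line. The critical modulus of continuity is $\sqrt h\,|\log h|^{-1/3}$. Pathwise uniqueness holds under a small multiple of this modulus. Under a large multiple, an explicit Weierstrass curve leaves no strong solution, from any starting point and on any time interval. So the theorem of Nakao and Le Gall does not extend to time dependent coefficients whose variation in space is uniformly bounded. At the critical modulus the answer is governed by a signed cubic variation of $\gamma$, with an explicit threshold. We also treat the skew diffusion that describes heat conduction across the curve.

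\medskip
\noindent\textbf{Keywords:} Skew Brownian motion; Local time; Moving interface; Pathwise uniqueness; Strong solution.
\end{abstract}

\section{Introduction}

\subsection{Presentation}

Let $W$ be a standard Brownian motion, $\gamma$ a continuous deterministic function and $\sigma_+\ne\sigma_-$ two positive numbers. We consider the equation
\begin{equation}\label{eq}
X_t=x+\int_0^t\sigma\big(X_s-\gamma(s)\big)\,dW_s,\qquad
\sigma(y)=\sigma_+\1_{y\ge0}+\sigma_-\1_{y<0}.
\end{equation}
It describes a particle in two media separated by a moving interface. It always has a weak solution, unique in law \cite{Kr,SV}. The question is whether $W$ determines $X$.

For constant $\gamma$ the answer is yes. Indeed $(X-\gamma)/\sigma(X-\gamma)$ is then a skew Brownian motion, which is a strong solution by Harrison and Shepp \cite{HS}. More generally, Nakao \cite{N72} proved pathwise uniqueness for every positive diffusion coefficient that is bounded away from zero and has bounded variation. Le Gall \cite{LG83} extended this to bounded coefficients $s(t,x)\ge c>0$ such that
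\begin{equation}\label{legall}
|s(t,x)-s(t,x')|^2\le|f(x)-f(x')|
\end{equation}
for an increasing function $f$. His theory of equations with local time \cite{LG84} rests on this result. By Barlow's examples \cite{B}, some condition on the variation in space is needed.

In \eqref{legall} the function $f$ does not depend on time, so the discontinuities cannot move. The time inhomogeneous theory has advanced in several stages. For the skew Brownian motion with a fixed interface and a Borel skewness $\beta(t)$, Weinryb \cite{W} proved pathwise uniqueness, and \'Etor\'e and Martinez \cite{EM12} proved existence. Thus the skewness needs no regularity in time at all. Later, \'Etor\'e and Martinez \cite{EM18} treated equations such as
\begin{equation}\label{skew}
dY_t=\sigma\big(Y_t-\gamma(t)\big)\,dW_t+\beta(t)\,dL^0_t(Y-\gamma)
\end{equation}
for curves of class $C^1$, where $L^0$ is the symmetric local time. Related results are due to Nakao \cite{N83} and Trutnau \cite{T}. In these works the interfaces have finite variation, so that the distance to an interface is a semimartingale and has a local time. The criteria of Champagnat and Jabin \cite{CJ} allow rough time dependence, but require estimates on the law of the solution.

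One may ask whether the position of the interface, like its skewness, can depend on time in an arbitrary way. More generally, one may ask whether Nakao's theorem holds as soon as $s(t,\cdot)$ has bounded variation, uniformly in $t$. Equation \eqref{eq} is the simplest instance of both questions.

\medskip
We answer them in the negative, for every pair $\sigma_+\neq\sigma_-$, and we find where the transition takes place. For example, let
\begin{equation}\label{weier}
\gamma(t)=\alpha\sum_{k\ge1}\frac{\sin(2^kt)}{k^{1/3}\,2^{k/2}},\qquad
\kappa=\Big(1-\frac1{\sqrt2}\Big)\frac{\sigma_+-\sigma_-}{\sigma_+^2\sigma_-^2}\,\alpha^3 .
\end{equation}
Then \eqref{eq} has a unique strong solution if $\kappa<1$, and no strong solution if $\kappa>1$. We know of no earlier counterexample for a uniformly positive coefficient that is monotone in space.

The H\"older exponent $1/2$ is what parabolic scaling suggests. The power $1/3$ of the logarithm is less expected. For the absolute continuity of caloric measure on a curve, the corresponding power is $1/2$ (Kaufman and Wu \cite{KW}, Lewis and Silver \cite{LS}).

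\medskip
Here is the idea. If two solutions separate, their distance has to cross infinitely many dyadic scales. Each scale uses up a fixed amount of occupation density at the interface. For a smooth curve this density is finite, so separation is impossible. A rough curve can amplify the density: in the example, by a factor close to $1+\kappa/n$ between the time scales $2^{-n}$ and $2^{-n-1}$. The total cost of separation is then of order $\sum n^{-\kappa}$.

To compute the amplification we use an exact identity (Proposition \ref{identity}), in which the terms of first and second order in $\gamma$ are absent. It comes from freezing the interface at the terminal time, as in Levi's parametrix method, with a kernel modified so as to be twice differentiable across the interface. The remaining term is the mean cube of the increments of $\gamma$, in analogy with the energy balance of turbulence \cite{DR}. To exclude strong solutions we compare two solutions driven by nearly equal noises, a classical test (see Tsirelson \cite{Ts}). That rough time dependence can make the law of a one-dimensional diffusion singular is known from Fabes and Kenig \cite{FK}.

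\subsection{Organisation of the paper}

\begin{itemize}
\item Section \ref{s2} lists the known facts that we use, defines the cubic indices of a curve and states the results.
\item Section \ref{s3} contains the exact identity and first estimates of the time spent near the interface.
\item In Section \ref{s4} we compute the amplification from one scale to the next.
\item In Section \ref{s5} we deduce pathwise uniqueness below the threshold and the absence of strong solutions above it.
\item Section \ref{s6} deals with the curve \eqref{weier} and the critical modulus.
\item Section \ref{s7} transfers the result to an equation of type \eqref{skew}, by time reversal.
\end{itemize}

\section{Notations, preliminaries and main results}\label{s2}

\subsection{Notations}

We put $a=\sigma^2$, $\smin=\min(\sigma_+,\sigma_-)$, $\smax=\max(\sigma_+,\sigma_-)$ and
\[
\tau_n=2^{-n},\qquad r_n=2^{-n/2},\qquad \Delta_u(t)=\gamma(t+u)-\gamma(t).
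\]
The curve is defined on all of $\R$. We work under the following assumption.

\medskip
\noindent\textbf{Assumption $\cH$.} There is $A>0$ such that, for $t\in\R$ and $0<u\le1/2$,
\[
|\Delta_u(t)|\le\eps(u)\sqrt u,\qquad\text{where }\ \eps(u)=A\,|\log u|^{-1/3}.
\]

Note that $\eps$ is increasing and $\eps(0+)=0$. The smoothed curve $\gamma_r(t)=r^{-2}\int_t^{t+r^2}\gamma(s)\,ds$ satisfies
\begin{equation}\label{smooth}
|\gamma_r-\gamma|\le\eps(r^2)\,r,\qquad|\gamma_r'|\le\eps(r^2)/r .
\end{equation}
Unless we say otherwise, the positive constants $c,C$, the $O(\cdot)$ terms and the meaning of ``small'' or ``large'' depend only on $\sigma_\pm$ and $A$. A solution means a weak solution. It is \emph{strong} if it is adapted to the completed filtration of $W$.

\subsection{Preliminaries}

\textbf{Krylov's estimate and It\^o's formula} (\cite{Kr}, Chap.~2). Let $X$ be a continuous martingale with $\smin^2\le d\langle X\rangle_t/dt\le\smax^2$. Then
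\begin{equation}\label{krylov}
\E\int_0^T|f(t,X_t)|\,dt\le C_T\|f\|_{L^2([0,T]\times\R)} .
\end{equation}
In particular $X$ spends no time on the curve. Moreover, It\^o's formula holds for $U(t,X_t)$ if $U$ is continuous and has bounded weak derivatives $\partial_tU$, $\partial_xU$, $\partial_x^2U$.

Weak existence for \eqref{eq} is proved in the same chapter. By the Yamada--Watanabe theorem, pathwise uniqueness therefore implies that a strong solution exists.

\medskip
\noindent\textbf{The flat interface.} Let $\varphi_u$ be the centred Gaussian density of variance $u$, and write $\hat y=y/\sigma(y)$. For $\gamma\equiv0$, the transition density of \eqref{eq} with respect to $dz/a(z)$ is (see \cite{KeW})
\[
p(u,y,z)=\sigma(z)\1_{yz>0}\big[\varphi_u(\hat z-\hat y)-\varphi_u(\hat z+\hat y)\big]
+\frac{2\sigma_+\sigma_-}{\sigma_++\sigma_-}\,\varphi_u(|\hat y|+|\hat z|).
\]
It is symmetric and of class $C^1$ in each variable. For $y\ne0$ it satisfies $\partial_up=\frac12a(y)\partial_y^2p$ and
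\begin{equation}\label{kernel}
p+\sqrt u\,\big(|\partial_yp|+|\partial_zp|\big)+u\,|\partial_y^2p|\le Cu^{-1/2}e^{-|y-z|/\sqrt u}.
\end{equation}

\noindent\textbf{Two martingale bounds.} Let $Z$ be a continuous square integrable martingale with $Z_0=0$, and let $\lambda=\E|Z_T|$. By Tanaka's formula, $\E L^z_T(Z)=\E|Z_T-z|-|z|\le\lambda$ for all $z$. Hence
\begin{equation}\label{occZ}
\E\int_0^T\1_{|Z_t|\le r}\,d\langle Z\rangle_t\le2r\lambda .
\end{equation}
Also, for $0\le r<r'$, Doob's inequality gives
\begin{equation}\label{up}
\E\big[\text{number of upcrossings of $[r,r']$ by $|Z|$ before $T$}\big]\le\lambda/(r'-r).
\end{equation}

\subsection{The cubic indices of the interface}

\begin{definition}
Let $c_*=\dfrac{\sigma_+-\sigma_-}{2\sqrt{2\pi}\,\sigma_+^2\sigma_-^2}$ and
\[
\kappa_n(t)=\frac{c_*}{\tau_n}\int_t^{t+n\tau_n}\!\int_{\tau_{n+1}}^{\tau_n}\frac{\Delta_u(s)^3}{u^{5/2}}\,du\,ds .
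\]
The lower and upper cubic indices of $\gamma$ are
\[
\kl=\liminf_{n\to\infty}\,\inf_{t\in\R}\kappa_n(t),\qquad
\ku=\limsup_{n\to\infty}\,\sup_{t\in\R}\kappa_n(t).
\]
\end{definition}

The cube is taken with its sign. Under $\cH$ the indices are finite, since
\begin{equation}\label{kbound}
|\kappa_n(t)|\le|c_*|A^3\,n\int_{\tau_{n+1}}^{\tau_n}\frac{du}{u|\log u|}\le|c_*|A^3 .
\end{equation}

\subsection{Main results}

\begin{theorem}\label{main}
Assume $\cH$, and let $x\in\R$.

i) If $\ku<1$, pathwise uniqueness holds for \eqref{eq}, and there is a strong solution.

ii) If $\kl>1$, then for every $T>0$ equation \eqref{eq} has no strong solution on $[0,T]$, and pathwise uniqueness fails on $[0,T]$.
\end{theorem}

\begin{theorem}\label{example}
For every $\alpha\in\R$, the curve \eqref{weier} satisfies $\cH$, and $\kl=\ku=\kappa$ with $\kappa$ as in \eqref{weier}.
\end{theorem}

\begin{corollary}\label{modulus}
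Fix $\sigma_+\neq\sigma_-$.

i) Equation \eqref{eq} has a pathwise unique strong solution whenever
\[
\limsup_{h\to0}\ \sup_{t}\frac{|\gamma(t+h)-\gamma(t)|}{\sqrt h\,|\log h|^{-1/3}}<|c_*|^{-1/3}.
\]

ii) It has a strong solution for every curve with modulus of continuity $O(\sqrt h\,|\log h|^{-\theta})$ if and only if $\theta>1/3$. It has one for every H\"older curve of a given exponent if and only if that exponent exceeds $1/2$. The same equivalences hold for pathwise uniqueness.
\end{corollary}

\begin{remark}
Regularity alone does not decide the question for a given curve. If the curve \eqref{weier} leaves no strong solution, then $-\gamma$, which is also its time reversal, gives a pathwise unique one. The case $\kl\le1\le\ku$ is not settled here.
\end{remark}

The indices also govern the time spent near the interface.

\begin{theorem}\label{occupation}
Assume $\cH$. For any solution $X$ and any $T,\eta>0$, there is $r_0>0$ such that
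\[
r\,|\log r|^{\kl-\eta}\le\E\int_0^T\1_{|X_t-\gamma(t)|\le r}\,dt\le r\,|\log r|^{\ku+\eta},\qquad 0<r<r_0 .
\]
\end{theorem}

Finally, consider the heat conduction operator $\frac12\partial_x\big(a(x-\gamma(t))\,\partial_x\big)$. For a smooth curve, its diffusion solves \eqref{skew} with $\beta=(\sigma_+^2-\sigma_-^2)/(\sigma_+^2+\sigma_-^2)$, see \cite{EM18}. For a rough curve we regularise the medium. Let $\sigma_k$ be smooth, monotone and equal to $\sigma$ outside $[-1/k,1/k]$, and let
\[
Y^k_t(y)=y+\int_0^t\sigma_k\big(Y^k_s(y)-\gamma(s)\big)\,dW_s+\int_0^t(\sigma_k\sigma_k')\big(Y^k_s(y)-\gamma(s)\big)\,ds .
\]
We view $Y^k_T(\cdot)$ in the space $\cM$ of nondecreasing maps $\R\to[-\infty,\infty]$, identified when equal almost everywhere, with the distance $\int|\arctan f-\arctan g|\,e^{-y^2}dy$.

\begin{theorem}\label{flow}
Assume $\cH$, and let $T>0$. If $\kl>-1$, then $Y^k_T$ converges in probability in $\cM$ to a real valued map. If $\ku<-1$, no subsequence of $(Y^k_T)$ converges in probability in $\cM$.
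\end{theorem}

\section{Time spent near the interface: an exact identity}\label{s3}

In Sections \ref{s3} to \ref{s5} we assume $\cH$, and $X$ is a solution of \eqref{eq} on $[0,T]$ in some filtration $(\cF_t)$.

\subsection{Windows}

A \emph{window} is an adapted left-continuous process $H$ with values in $\{0,1\}$, vanishing outside $(0,T]$, whose expected number of jumps $V(H)$ is finite. The jumps at times $0$ and $T$ are counted. In Section \ref{s5}, windows will select the times at which two solutions are at a given distance. No constant in Sections \ref{s3} and \ref{s4} depends on the window.

For a bounded function $g(t,y)$ and $r>0$, set
\[
\mu_H(g)=\E\int_0^TH_t\,g\big(t,X_t-\gamma(t)\big)\,dt,\qquad
\ell_H(r)=\frac1r\,\mu_H(\1_{|y|\le r}).
\]
We drop the index when $H=\1_{(0,T]}$. For a bounded function $U(t,x)$ as in the It\^o formula above, put
\[
\cL U(t,y)=\Big(\partial_tU+\tfrac12a(y)\,\partial_x^2U\Big)\big(t,y+\gamma(t)\big).
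\]
The integral $\int H_t\,dU(t,X_t)$ is a sum of terms $\pm U(t,X_t)$, one for each jump of $H$. Its martingale part has mean zero. Therefore
\begin{equation}\label{ito}
|\mu_H(\cL U)|\le\|U\|_\infty V(H).
\end{equation}

\begin{lemma}\label{tails}
Let $S$ be a continuous $(\cF_t)$-martingale with $\smin^2/2\le d\langle S\rangle_t/dt\le\smax^2$. For small $r$ and any window $H$,
\[
\E\int_0^TH_t\,e^{-|S_t-\gamma(t)|/r}dt\le C\,\E\int_0^TH_t\,\1_{|S_t-\gamma(t)|\le r/4}\,dt+Cr^2V(H).
\]
\end{lemma}

\begin{proof}
Fix $f\in C^2(\R)$ with $f(z)=e^{-|z|}$ for $|z|\ge1/8$, and let $\zeta_t=(S_t-\gamma_r(t))/r$. By \eqref{smooth}, for small $r$ the drift of $r^2f(\zeta_t)$ is
\[
\frac12\,\frac{d\langle S\rangle_t}{dt}f''(\zeta_t)-r\gamma_r'(t)f'(\zeta_t)\ \ge\ c\,e^{-|\zeta_t|}-C\1_{|\zeta_t|\le1/8}.
\]
As in \eqref{ito}, the expected integral of this drift against $H$ is at most $Cr^2V(H)$. It remains to note that $|\zeta_t-(S_t-\gamma(t))/r|\le1/8$ for small $r$.
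\end{proof}

\begin{lemma}\label{visits}
We have $\ell(r)/r\to\infty$ as $r\to0$.
\end{lemma}

\begin{proof}
Let $T_0$ be the first time at which $X_t=\gamma(t)$. The process $X$ is a time-changed Brownian motion whose clock runs at speed at least $\smin^2$. With positive probability it goes both above $\max_{[0,T]}\gamma$ and below $\min_{[0,T]}\gamma$ before time $T/2$. So $\P(T_0\le T/2)>0$.

Condition on $\{T_0\le T/2\}$ and put $M_s=X_{T_0+s}-X_{T_0}$. Fix $b>0$ and let $h=b^2r^2$. Since $\E M_h^2\ge ch$ and $\E M_h^4\le Ch^2$, H\"older's inequality gives $\E|M_h|\ge cbr$. By Tanaka's formula, $\E L^z_h(M)\ge(cb-1)r$ for $|z|\le r/2$. Hence
\[
\smax^2\,\E\int_0^h\1_{|M_s|\le r/2}\,ds\ge(cb-1)r^2 .
\]
Once $r$ is small enough in terms of $b$ and $T$, we have $h\le T/2$, and $\gamma$ moves by at most $r/2$ in time $h$. Thus $\liminf\ell(r)/r\ge\smax^{-2}(cb-1)\P(T_0\le T/2)$, and $b$ is arbitrary.
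\end{proof}

\subsection{The identity}

Given $(t,y)$ and $u>0$, write
\[
y_u=y-\Delta_u(t),\qquad z_u=\frac{y_u^2}{a(y_u)\,u}.
\]
If $y=x-\gamma(t)$, then $y_u=x-\gamma(t+u)$. Let $\phi(z)=1+(z-1)e^{-z/2}$, so that $\phi(z)=\frac32z+O(z^2)$ near $0$. Define
\begin{align*}
\Psi_u(t,y)&=u^{-1/2}\Big[a(y)\,e^{-z_u/2}+\big(a(y)-a(y_u)\big)\big(1-e^{-z_u/2}\big)\Big],\\
\cE_u(t,y)&=\tfrac12\,u^{-3/2}\big(a(y)-a(y_u)\big)\,\phi(z_u),
\end{align*}
and set $m_H(u)=\mu_H(\Psi_u)$. This is our measure of the occupation density at distance $\sqrt u$ from the interface. Both $\Psi_u$ and $\cE_u$ are continuous on $\{y\ne0\}$.

\begin{proposition}\label{identity}
For $0<u_1<u_2$ and any window $H$,
\[
\Big|\,m_H(u_1)-m_H(u_2)-\int_{u_1}^{u_2}\mu_H(\cE_u)\,du\,\Big|\le2\smax^2\big(\sqrt{u_2}-\sqrt{u_1}\big)V(H).
\]
\end{proposition}

\begin{proof}
For $w\in\R$, let $z=w^2/(a(w)u)$ and
\[
K(u,w)=a(w)\,u^{-1/2}\big(e^{-z/2}-1\big).
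\]
Although $a$ jumps, $K$ is of class $C^2$ in $w$. Direct differentiation gives
\[
\partial_wK=-w\,u^{-3/2}e^{-z/2},\qquad
\partial_w^2K=u^{-3/2}\big(\phi(z)-1\big),\qquad
\partial_uK=\tfrac12a(w)\,u^{-3/2}\phi(z).
\]
The function
\[
U(t,x)=\int_{t+u_1}^{t+u_2}K\big(s-t,x-\gamma(s)\big)\,ds
\]
is of class $C^{1,2}$ with bounded derivatives, and $|U|\le2\smax^2(\sqrt{u_2}-\sqrt{u_1})$. We find
\[
\cL U=K(u_2,y_{u_2})-K(u_1,y_{u_1})+\int_{u_1}^{u_2}\Big(\cE_u-\tfrac12a(y)\,u^{-3/2}\Big)du .
\]
Since $\Psi_u=K(u,y_u)+a(y)u^{-1/2}$, this reads
\[
\cL U=\Psi_{u_2}-\Psi_{u_1}+\int_{u_1}^{u_2}\cE_u\,du .
\]
We conclude by \eqref{ito}.
\end{proof}

\subsection{First consequences of Proposition \ref{identity}}

If $a(y)\ne a(y_u)$, then $y$ and $y_u$ lie on opposite sides of $0$. Consequently
\begin{equation}\label{between}
a(y)\neq a(y_u)\quad\Longrightarrow\quad|y|+|y_u|=|\Delta_u(t)|\le\eps(u)\sqrt u .
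\end{equation}
For small $u$ it follows that
\begin{gather}
\Psi_u=\big(1+O(\eps(u)^2)\big)\,u^{-1/2}a(y)\,e^{-z_u/2},\label{psi1}\\
c\,u^{-1/2}\1_{|y|\le\sqrt u}\le\Psi_u\le C\,u^{-1/2}e^{-|y|/\sqrt u},\label{psi2}\\
|\cE_u|\le C\eps(u)^2u^{-3/2}\1_{|y|\le\eps(u)\sqrt u}.\label{Ebound}
\end{gather}
By \eqref{psi2} and Lemma \ref{tails}, for small $r$,
\begin{equation}\label{compare}
c\,\ell_H(r)\le m_H(r^2)\le C\big(\ell_H(r)+rV(H)\big).
\end{equation}

\begin{lemma}\label{doubling}
There is a constant $C_0$ such that, for $v$ small, $0<u\le v$ and $\theta=C_0\eps(v)^2$,
\[
m_H(u)\le(v/u)^{\theta}\big(m_H(v)+C\sqrt v\,V(H)\big),\qquad
m_H(v)\le(v/u)^{\theta}\big(m_H(u)+C\sqrt v\,V(H)\big).
\]
\end{lemma}

\begin{proof}
By \eqref{psi2} and \eqref{Ebound}, $|\cE_s|\le\theta\,\Psi_s/s$ for $s\le v$. Proposition \ref{identity} shows that $m_H$ is locally Lipschitz on $(0,v]$, with $|m_H'(s)|\le\theta\,m_H(s)/s+Cs^{-1/2}V(H)$ almost everywhere. Apply Gronwall's lemma in each direction.
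\end{proof}

\section{From one scale to the next: proof of Theorem \ref{occupation}}\label{s4}

\subsection{An averaging lemma}

We show that, over a limited range of scales, $\mu_H$ acts on thin test functions like a slowly varying multiple of $dt\,dy/a(y)$. Fix a large $n$ and a window $H$, and put
\[
\Gamma=m_H(\tau_n)+nr_nV(H),\qquad \cR=n^{-1/4}m_H(\tau_n)+nr_nV(H).
\]
For a function $g(t,y)$, let
\[
\bar g(t)=\int_\R g(t,y)\,\frac{dy}{a(y)},\qquad
\tilde g(t)=\frac1{n\tau_n}\int_t^{t+n\tau_n}\bar g(s)\,ds .
\]

\begin{lemma}\label{averaging}
There is a number $\Lambda\in[0,C\Gamma]$, depending on $X$, $H$ and $n$, with the following property. Let $g$ be Borel, continuous on $\{y\neq0\}$, and such that $|g(t,y)|\le\delta^{-1}e^{-|y|/\delta}$ for some $\delta\in[r_n/n,r_n]$. Then
\[
\Lambda\inf\tilde g-C\cR\le\mu_H(g)\le\Lambda\sup\tilde g+C\cR .
\]
\end{lemma}

\begin{proof}
Let $v=n^2\tau_n$, so that $\sqrt v=nr_n$. Write $\eps=\eps(v)$, which is of order $n^{-1/3}$, and $\theta=C_0\eps^2$. Then $n^\theta\to1$. Lemma \ref{doubling} gives $m_H(v)\le C\Gamma$, and then, with \eqref{compare},
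\begin{equation}\label{ellbound}
\ell_H(r)\le C(v/r^2)^\theta\,\Gamma,\qquad0<r\le\sqrt v .
\end{equation}
Let $\Theta(y)=v^{-1/2}e^{-|y|/\sqrt v}$. By Lemma \ref{tails} and \eqref{ellbound}, $\mu_H(\Theta)\le C\Gamma$.

\medskip
\emph{1st step: propagation by the flat kernel.} Set
\[
F(s,u,w)=\int_\R p(u,w,z)\,g(s,z)\,\frac{dz}{a(z)} .
\]
By \eqref{kernel}, $|F|+u|\partial_w^2F|\le C\min(u^{-1/2},\delta^{-1})$. For $0<u_1<u_2\le v$, let
\[
U(t,x)=\int_{t+u_1}^{t+u_2}F\big(s,s-t,x-\gamma(s)\big)\,ds .
\]
This function has bounded weak derivatives $\partial_tU,\partial_xU,\partial_x^2U$, and $|U|\le C\sqrt v$. With $G_u(t,y)=F(t+u,u,y_u)$ we have, almost everywhere,
\[
\cL U=G_{u_2}-G_{u_1}+\frac12\int_{u_1}^{u_2}\big(a(y)-a(y_u)\big)\,\partial_w^2F(t+u,u,y_u)\,du .
\]
By \eqref{between}, the integrand vanishes unless $|y|\le\eps\sqrt u$. By \eqref{ellbound}, and since $\theta\le1/4$, the last term contributes to $\mu_H(\cL U)$ at most
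\[
C\eps\,\Gamma\int_0^v\min\Big(1,\frac{\sqrt u}\delta\Big)\Big(\frac v{\eps^2u}\Big)^\theta\frac{du}u
\le C\eps\,\Gamma\Big(\frac v{\eps^2\delta^2}\Big)^\theta\Big(4+\log\frac v{\delta^2}\Big)
\]
in absolute value. As $v/\delta^2\le n^4$, this is at most $Cn^{-1/3}(\log n)\Gamma\le C\cR$.

When $u_1\to0$, $G_{u_1}$ tends to $g$ boundedly on $\{y\ne0\}$, and $X$ spends no time on the curve. So \eqref{ito} gives
\begin{equation}\label{duhamel}
|\mu_H(g)-\mu_H(G_u)|\le C\cR,\qquad0<u\le v .
\end{equation}

\emph{2nd step: averaging in space.} Let $u\in[v/2,v]$. By \eqref{kernel} and $|y_u-y|\le\eps\sqrt v$,
\[
|p(u,y_u,z)-p(u,y,0)|\le C\Big(\eps+\frac{|z|}{\sqrt v}\Big)e^{|z|/\sqrt v}\,\Theta(y).
\]
We integrate against $|g(t+u,z)|\,dz/a(z)$ and use $\delta/\sqrt v\le1/n$. This yields
\begin{equation}\label{space}
|G_u(t,y)-\bar g(t+u)\,p(u,y,0)|\le Cn^{-1/3}\,\Theta(y).
\end{equation}

\emph{3rd step: averaging in time.} Let $k_y(u)=\frac2v\1_{[v/2,v]}(u)\,p(u,y,0)\ge0$. By \eqref{kernel}, this function of $u$ has total variation at most $C\Theta(y)/v$. Since $|\bar g|\le C$, for $0\le h\le n\tau_n=v/n$ we get
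\[
\Big|\int k_y(u)\big(\bar g(t+u+h)-\bar g(t+u)\big)\,du\Big|\le\frac Cn\,\Theta(y).
\]
Average this over $h$, and average \eqref{duhamel} and \eqref{space} over $u\in[v/2,v]$. We obtain
\[
\Big|\mu_H(g)-\mu_H\Big(\int k_y(u)\,\tilde g(t+u)\,du\Big)\Big|\le C\cR .
\]
The lemma follows with $\Lambda=\mu_H\big(\int k_y(u)\,du\big)\le C\mu_H(\Theta)\le C\Gamma$.
\end{proof}

\subsection{The amplification factor}

\begin{proposition}\label{step}
Let $\kappa'<\kl$ and $\kappa''>\ku$. There is $n_0$, depending only on $\sigma_\pm$, $\gamma$, $\kappa'$ and $\kappa''$, such that for all $n\ge n_0$ and every window $H$,
\[
\Big(1+\frac{\kappa'}n\Big)m_H(\tau_n)-Cr_nV(H)\ \le\ m_H(\tau_{n+1})\ \le\ \Big(1+\frac{\kappa''}n\Big)m_H(\tau_n)+Cr_nV(H).
\]
\end{proposition}

\begin{proof}
We use Lemma \ref{averaging} twice, each time for a function that meets its hypothesis up to a constant factor.

First take $g=\Psi_{\tau_n}$ and $\delta=r_n$, as \eqref{psi2} permits. By \eqref{psi1}, $\bar g=c_0+O(n^{-2/3})$, where $c_0=\sqrt{\pi/2}\,(\sigma_++\sigma_-)$. Hence
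\begin{equation}\label{norm}
m_H(\tau_n)=c_0\Lambda+O(\cR).
\end{equation}

Next take $g=n\int_{\tau_{n+1}}^{\tau_n}\cE_u\,du$ and $\delta=\eps(\tau_n)r_n$. Since $n\eps(\tau_n)^3$ is constant, \eqref{Ebound} gives $|g|\le C\delta^{-1}\1_{|y|\le\delta}$. Let us compute $\bar g$. Write $\Delta=\Delta_u(t)$. If $\Delta>0$, then $\cE_u$ vanishes outside $0\le y<\Delta$, and there
\[
\frac{\cE_u(t,y)}{a(y)}=\frac34\,\frac{\sigma_+^2-\sigma_-^2}{\sigma_+^2\sigma_-^2}\,\frac{(y-\Delta)^2}{u^{5/2}}\,\big(1+O(\eps(u)^2)\big).
\]
If $\Delta<0$, the same expression holds on $\Delta\le y<0$ with the opposite sign, and $\cE_u$ vanishes elsewhere. Now $c_0c_*=(\sigma_+^2-\sigma_-^2)/(4\sigma_+^2\sigma_-^2)$. So in both cases
\[
\int_\R\cE_u(t,y)\,\frac{dy}{a(y)}=c_0c_*\,\frac{\Delta_u(t)^3}{u^{5/2}}+O\Big(\frac{\eps(u)^5}u\Big).
\]
It follows that $\tilde g=c_0\kappa_n+O(n^{-2/3})$. Lemma \ref{averaging}, \eqref{norm} and \eqref{kbound} give
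\[
m_H(\tau_n)\inf\kappa_n-C\cR\le\mu_H(g)\le m_H(\tau_n)\sup\kappa_n+C\cR .
\]
By Proposition \ref{identity}, $m_H(\tau_{n+1})=m_H(\tau_n)+\mu_H(g)/n+O(r_nV(H))$. Since $\cR/n=n^{-5/4}m_H(\tau_n)+r_nV(H)$, the proof is complete.
\end{proof}

For a given real $\kappa$, we take $n_0>|\kappa|$ and write
\[
\Pi_n=\prod_{j=n_0}^{n-1}\Big(1+\frac\kappa j\Big).
\]
The ratio $\Pi_n/n^\kappa$ converges to a positive limit. From here on, constants may also depend on $\kappa$ and $n_0$.

\begin{proof}[Proof of Theorem \ref{occupation}]
Take $H=\1_{(0,T]}$, for which $V(H)=2$. For any $\kappa$ we have $\sum_{j\ge n}r_j/\Pi_{j+1}\le Cr_n/\Pi_n$.

If $\kappa>\ku$, Proposition \ref{step} shows that $m(\tau_n)/\Pi_n$ is bounded. If $\kappa<\kl$, it shows that
\[
\frac{m(\tau_{n'})}{\Pi_{n'}}\ge\frac{m(\tau_n)-Cr_n}{\Pi_n},\qquad n'\ge n\ge n_0 .
\]
The right-hand side is positive for some $n$, by Lemma \ref{visits} and \eqref{compare}. Using \eqref{compare} again, we obtain both bounds along the sequence $r_n$. They extend to all small $r$ because $r\ell(r)$ is nondecreasing.
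\end{proof}

\section{Strong solutions: proof of Theorem \ref{main}}\label{s5}

\subsection{Part I: pathwise uniqueness when $\ku<1$}

Let $X$ and $X'$ be two solutions with the same starting point, filtration and Brownian motion. Put $Z=X-X'$, and suppose that $\lambda=\E|Z_T|>0$ for some $T$. We denote by $\ell^*_H$ and $m^*_H$ the sums of the quantities $\ell_H$ and $m_H$ attached to $X$ and to $X'$.

Let $Q=2\smax/\smin$. For $R>0$, let $J^R$ be the window that opens when $|Z|$ reaches $R$, closes when $|Z|$ next reaches $R/Q$ or $QR$, opens again at the next visit to $R$, and so on up to time $T$. The next lemma says that every scale of $|Z|$ carries a fixed amount of occupation density.

\begin{lemma}\label{cost}
We have $V(J^R)\le6\lambda/R$. There is $c_1>0$ such that, for every $M\ge1$,
\[
\liminf_{r\to0}\ m^*_{J^{Mr}}(r^2)>c_1\lambda .
\]
\end{lemma}

\begin{proof}
Write $J=J^R$, and let $k$ be its expected number of openings. Each opening either completes an upcrossing of $[R/Q,R]$ by $|Z|$, or is the first one after an upcrossing of $[R,QR]$. By \eqref{up}, $k\le3\lambda/R$. This proves the first claim.

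The process $(|Z|-R)^+$ is a martingale plus a continuous increasing process carried by $\{|Z|=R\}$. Hence
\begin{equation}\label{klow}
\lambda-R\le\E(|Z_T|-R)^+=\E\int_0^TJ_t\,d(|Z_t|-R)^+\le QRk .
\end{equation}

Now let $R=Mr$. Let $f$ be the convolution of $y\mapsto y/\sigma(y)$ with an even mollifier supported in $[-1/2,1/2]$. Then $1/\smax\le f'\le1/\smin$, and $f(y)=y/\sigma(y)$ for $|y|\ge1/2$. Consider
\[
\xi_t=r\,f\Big(\frac{X_t-\gamma_r(t)}r\Big)-r\,f\Big(\frac{X'_t-\gamma_r(t)}r\Big).
\]
We have $|Z|/\smax\le|\xi|\le|Z|/\smin$. By the choice of $Q$, the increment of $\xi$ over each interval of $\{J=1\}$ is at least $R/(2\smax)$ in absolute value, except perhaps for an interval cut at time $T$.

Write $d\xi_t=h_t\,dW_t+b_t\,dt$, and let $I_t=\1_{|X_t-\gamma(t)|\le r}+\1_{|X'_t-\gamma(t)|\le r}$. If $r$ is small and $I_t=0$, then \eqref{smooth} shows that $h_t=0$ and
\[
b_t=-\gamma_r'(t)\Big(\frac1{\sigma(X_t-\gamma(t))}-\frac1{\sigma(X'_t-\gamma(t))}\Big).
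\]
The bracket vanishes unless $d\langle Z\rangle_t/dt=(\sigma_+-\sigma_-)^2$. So in all cases
\[
h_t^2\le CI_t,\qquad|b_t|\,dt\le\frac Cr\,I_t\,dt+\frac{C\eps(r^2)}r\,d\langle Z\rangle_t .
\]
We sum the absolute increments of $\xi$ over the intervals of $\{J=1\}$ and take expectations. By the Cauchy--Schwarz inequality, the martingale parts contribute at most $\big(k\,\E\int J_th_t^2\,dt\big)^{1/2}$. For the drift we use \eqref{occZ}, noting that $|Z|\le QR$ on $\{J=1\}$. We get
\[
\frac{R(k-1)}{2\smax}\le C\sqrt{kr\,\ell^*_J(r)}+C\ell^*_J(r)+C\eps(r^2)M\lambda .
\]
Here $kr\le3\lambda$. Let $r\to0$ with $M$ fixed, and use \eqref{klow}. We find $\liminf\ell^*_J(r)\ge c\lambda$, with $c$ independent of $M$. We conclude by \eqref{compare}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} i)]
Fix $\kappa\in(0,1)$ with $\kappa>\ku$, and an integer $q$ with $2^{q/2}>Q^2$. Let $M\ge1$ and $n_1\ge n_0$ be chosen below, in this order. Put $J_n=J^{Mr_n}$ if $n\ge n_1$ and $q$ divides $n$, and $J_n=0$ otherwise. These windows are disjoint, because the corresponding ranges of $|Z|$ are. So
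\[
H_n=\1_{(0,T]}-\sum_{j<n}J_j
\]
is a window, and $V(H_{n+1})\le2+C\lambda/(Mr_n)$. Let $N_n=m^*_{H_n}(\tau_n)\ge0$. Proposition \ref{step}, applied to $X$ and $X'$ with the window $H_{n+1}=H_n-J_n$, gives
\[
N_{n+1}\le\Big(1+\frac\kappa n\Big)\big(N_n-m^*_{J_n}(\tau_n)\big)+C\Big(r_n+\frac\lambda M\Big).
\]
Divide by $\Pi_{n+1}$ and add $q$ consecutive inequalities. If $n_1$ is large enough, Lemma \ref{cost} yields, for all multiples $n\ge n_1$ of $q$,
\[
\frac{N_{n+q}}{\Pi_{n+q}}\le\frac{N_n}{\Pi_n}-\frac{c_1\lambda-Cq\,(r_n+\lambda/M)}{\Pi_n}.
\]
Neither $c_1$ nor $C$ depends on $M$ or $n_1$. Choose $M$, and then $n_1$, so that the last numerator is at least $c_1\lambda/2$. Since $\kappa<1$, the series $\sum_j1/\Pi_{qj}$ diverges. Thus $N_n$ becomes negative, which is absurd.

Hence $\E|Z_T|=0$ for every $T$. This is pathwise uniqueness, and strong existence follows.
\end{proof}

\subsection{Part II: no strong solution when $\kl>1$}

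\begin{proof}[Proof of Theorem \ref{main} ii)]
Suppose that $X=\Phi(W)$ is a strong solution on $[0,T]$. Fix $\kappa\in(1,\kl)$.

\medskip
\emph{1st step: perturbation of the noise.} Let $B$ be a Brownian motion independent of $W$. For $\rho\in(0,1)$, put
\[
X'=\Phi\big(\rho W+\sqrt{1-\rho^2}\,B\big),\qquad Z=X-X',\qquad\lambda=\E|Z_T| .
\]
Both $X$ and $X'$ are solutions in the filtration of $(W,B)$, each for its own Brownian motion. If $X_T=\sum_j\Phi_j$ is the Wiener chaos expansion, then $\E Z_T^2=2\sum_j(1-\rho^j)\,\E\Phi_j^2$. So $\lambda\to0$ as $\rho\to1$.

With $s_t=\sigma(X_t-\gamma(t))$ and $s'_t=\sigma(X'_t-\gamma(t))$, we have
\begin{equation}\label{bracket}
d\langle Z\rangle_t=\big[(s_t-s_t')^2+2(1-\rho)s_ts_t'\big]\,dt .
\end{equation}
The martingale $S=(X+X')/2$ satisfies the hypothesis of Lemma \ref{tails}. No constant below depends on $\rho$.

\medskip
\emph{2nd step: the loss at each scale.} Let $H_n$ be the window that opens at time $0$, closes when $|Z|$ reaches $2r_n$, opens again when $|Z|$ returns to $r_n$, and so on up to time $T$. By \eqref{up}, $V(H_n)\le2+2\lambda/r_n$.

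When $H_n$ closes before $T$, the window $H_{n+1}$ is already closed, and it cannot reopen before $H_n$ does. So $D_n=H_n-H_{n+1}$ is a window. It satisfies $V(D_n)\le C(1+\lambda/r_n)$, and
\[
r_{n+1}\le|Z|\le2r_n\quad\text{on }\{D_n=1\}.
\]
Write $r=r_{n+1}$. On $\{D_n=1\}$ we have $|X-S|\le2r$. By \eqref{psi2} and Lemma \ref{tails},
\[
m_{D_n}(\tau_{n+1})\le\frac Cr\,\E\int_0^TD_n(t)\,\1_{|S_t-\gamma(t)|\le r/4}\,dt+CrV(D_n).
\]
If $|S_t-\gamma(t)|\le r/4$ and $|Z_t|\ge r$, the curve separates $X_t$ from $X'_t$. Then \eqref{bracket} gives $d\langle Z\rangle_t\ge(\sigma_+-\sigma_-)^2dt$. By \eqref{occZ},
\begin{equation}\label{loss}
m_{D_n}(\tau_{n+1})\le C(\lambda+r_n).
\end{equation}

\emph{3rd step: the recursion.} Let $N_n=m_{H_n}(\tau_n)$. Proposition \ref{step} and \eqref{loss} give, for $n\ge n_0$,
\[
N_{n+1}=m_{H_n}(\tau_{n+1})-m_{D_n}(\tau_{n+1})\ge\Big(1+\frac\kappa n\Big)N_n-C(\lambda+r_n).
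\]
On the other hand, by \eqref{psi2}, \eqref{bracket} and \eqref{occZ},
\[
N_n\le\frac C{r_n}\,\E\int_0^T\1_{|Z_t|\le2r_n}\,dt\le\frac{C\lambda}{1-\rho}.
\]
So $N_n/\Pi_n\to0$ for fixed $\rho$. Divide the recursion by $\Pi_{n+1}$ and sum from $n$ to infinity. Since $\kappa>1$,
\[
N_n\le C\,\Pi_n\sum_{j\ge n}\frac{\lambda+r_j}{\Pi_{j+1}}\le C(n\lambda+r_n),\qquad n\ge n_0 .
\]

Now fix $n$ and let $\rho\to1$. By Doob's maximal inequality, $H_n$ differs from $\1_{(0,T]}$ with probability at most $\lambda/(2r_n)$, which tends to $0$. As $\Psi_{\tau_n}$ is bounded, $N_n\to m(\tau_n)$. We conclude that $m(\tau_n)\le Cr_n$ for all $n\ge n_0$. By \eqref{compare}, this contradicts Lemma \ref{visits}.

So there is no strong solution on $[0,T]$. Since a weak solution exists, pathwise uniqueness fails there.
\end{proof}

\section{Proof of Theorem \ref{example} and Corollary \ref{modulus}}\label{s6}

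\begin{proof}[Proof of Theorem \ref{example}]
Let $n\ge1$ and $u=\tau_nw$ with $w\in[1/2,1]$. Put $s'=(s+u/2)/\tau_n$. For the curve \eqref{weier},
\[
\Delta_u(s)=n^{-1/3}r_n\sum_{j>-n}\Big(\frac n{n+j}\Big)^{1/3}B_j(w)\cos(2^js'),\qquad
B_j(w)=2\alpha\,2^{-j/2}\sin(2^{j-1}w).
\]
Since $n/(n+j)\le1+|j|$, the term of index $j$ is bounded by $2|\alpha|(1+|j|)2^{-|j|/2}$. This proves $\cH$, and it justifies passing to the limit term by term below.

Up to the factor $c_*$, the number $\kappa_n(t)$ is obtained by averaging the cube of the sum over an interval of length $n$ in $s'$, and integrating against $w^{-5/2}dw$. Consider the average of $\cos(2^is')\cos(2^js')\cos(2^ks')$ over such an interval. It tends to $1/4$ if $(i,j,k)$ is a permutation of $(l,l,l+1)$ for some $l$, and to $0$ otherwise. The convergence is uniform in the position of the interval. Hence, uniformly in $t$,
\[
\kappa_n(t)\longrightarrow\frac{3c_*}4\sum_{l\in\mathbb Z}\int_{1/2}^1B_l(w)^2B_{l+1}(w)\,\frac{dw}{w^{5/2}}
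=3\sqrt2\,c_*\alpha^3\int_0^\infty\frac{\sin^2(u/2)\sin u}{u^{5/2}}\,du .
\]
The numerator equals $\frac12\sin u-\frac14\sin2u$. We integrate by parts twice and use $\int_0^\infty u^{-1/2}\sin(ku)\,du=\sqrt{\pi/(2k)}$. The last integral is thus
\[
\frac43\int_0^\infty\frac{\sin2u-\frac12\sin u}{\sqrt u}\,du=\frac{\sqrt{2\pi}}3\,(\sqrt2-1).
\]
Inserting the value of $c_*$, we find the number $\kappa$ of \eqref{weier}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{modulus}]
Under the hypothesis of i), $\cH$ holds. For large $n$, the bound \eqref{kbound} holds with some $A<|c_*|^{-1/3}$. So $\ku<1$, and Theorem \ref{main} i) applies. This also gives the ``if'' parts of ii).

For the ``only if'' parts, take the curve \eqref{weier} with $\alpha$ such that $\kappa>1$, and apply Theorem \ref{main} ii).
\end{proof}

\section{The skew diffusion across the interface: proof of Theorem \ref{flow}}\label{s7}

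\emph{1st step: time reversal.} Put $\check\gamma(t)=\gamma(T-t)$, and $\check W_t=W_{T-t}-W_T$ for $t\in[0,T]$. The curve $\check\gamma$ satisfies $\cH$. Its increments are $-\Delta_u(T-s-u)$, so its cubic means are $-\kappa_n(T-t-n\tau_n)+O(1/n)$. Its upper and lower indices are therefore $-\kl$ and $-\ku$.

We recall the formula for inverse flows (\cite{Ku}, Chap.~4). Consider an It\^o equation with diffusion coefficient $s$ and drift $b$, both continuous, bounded, and with bounded space derivatives of all orders. Its flow at time $T$ is an increasing diffeomorphism. The inverse is the flow at time $T$ of the equation driven by $\check W$, with coefficients $s$ and $s\,\partial_xs-b$ read backwards in time.

For $Y^k$ this last drift vanishes. So $Y^k_T$ is the inverse of $x\mapsto X^k_T(x)$, where
\[
X^k_t(x)=x+\int_0^t\sigma_k\big(X^k_s(x)-\check\gamma(s)\big)\,d\check W_s .
\]
Convergence in $\cM$ means convergence at the continuity points of the limit. The space $\cM$ is compact, and the generalised inverse is a homeomorphism of $\cM$. It is thus enough to study $X^k_T$.

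\medskip
\emph{2nd step: limits in law.} Fix $x$. The laws of $(X^k(x),X^l(x),\check W)$ are tight. Outside the strip $|x'-\check\gamma(t)|\le r$, the coefficients are continuous and do not depend on $k$ once $k>1/r$. By \eqref{krylov}, the mean time spent in this strip is at most $C_T\sqrt r$, uniformly in $k$ and for every limit process. It follows that any limit in law, as $k,l\to\infty$, is a pair of solutions of \eqref{eq} for the curve $\check\gamma$, driven by the same Brownian motion.

\medskip
\emph{3rd step: the case $\kl>-1$.} By Theorem \ref{main} i), the two solutions in such a pair coincide. As in Gy\"ongy and Krylov \cite{GK}, this shows that $X^k_T(x)$ is a Cauchy sequence in probability, for every $x$. By dominated convergence, $X^k_T$ converges in probability in $\cM$. Since $\E|X^k_T(x)-x|^2\le\smax^2T$, the limit is almost surely unbounded above and below. Its inverse, the limit of $Y_T^k$, is therefore real valued.

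\medskip
\emph{4th step: the case $\ku<-1$.} Suppose that a subsequence of $X^k_T$ converges in probability in $\cM$. Along a further subsequence, $X^k_T(x)$ converges in probability for almost every $x$. Fix such an $x$. By the 2nd step, there is a solution $(X,\check W)$ of \eqref{eq} for $\check\gamma$, in some filtration $(\cF_t)$, such that $X_T$ is a function of $\check W$.

Since $\check W$ is an $(\cF_t)$-Brownian motion, $X_t=\E[X_T\mid\cF_t]$ is a function of $(\check W_s)_{s\le t}$. So $X$ is a strong solution on $[0,T]$. This contradicts Theorem \ref{main} ii), because the lower index of $\check\gamma$ is $-\ku>1$. \qed

\end{document}
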